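# Projective Invariants of Braided Flags in the Quantum Projective Space $CP_q(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skew field of projective invariants of braided flags in $CP_q(N)$ is studied. For points it is generated by anharmonic ratios. For flags of arbitrary types it becomes the skew field of a quantum torus after a finite extension of its center. This holds for any number of flags if $q$ is transcendental, and for at least $(N+1)^3$ flags if $q$ is not a root of unity. Five 3-planes in $CP_q(7)$ show that the extension cannot be omitted.

## 1 Introduction

Chu, Ho and Zumino [1], continuing their work on the quantum sphere [2], braided several copies of $CP_q(N)$ and proved that the anharmonic ratio of four collinear points is a quantum projective invariant. They proposed these ratios as the building blocks of all invariants, and expected an extension to Grassmannians. Here we study the entire skew field of invariants, for points and more generally for linear subspaces and flags of any types.

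The results are stated in Sec. 2, and the case of points is settled in Sec. 3. Secs. 4 and 5 prepare the general case. In Sec. 6 we construct closed chains of perspectivities, whose eigenvalues take over the role of the anharmonic ratio. In Sec. 7 we show that adjoining these eigenvalues turns the invariants into a quantum torus. Sec. 8 extends the result to any number of flags for transcendental $q$, and Sec. 9 shows that it is sharp. We do not treat roots of unity. For algebraic $q$ and fewer than $(N+1)^3$ flags, the main result is proved only under the freeness condition of Sec. 5.

Noncommutative anharmonic ratios have also been considered in [3, 4]. The polynomial invariants of quantum vectors are known [5], and our result for points is a short consequence of [5, 6, 7]. For complete flags, quantum torus coordinates are provided by the cluster theory of Fock, Goncharov and Shen [8, 9]; see also [10]. That theory also adjoins eigenvalues of monodromies. The new case here is that of partial flags. Classically it contains the rationality problem for matrix invariants [11], about which we claim nothing.

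Several of our tools are borrowed. The refinement of filtrations in Sec. 6 is modelled on a procedure of Bédard and Lusztig [12]. The characteristic polynomial and its shift rule are versions of constructions in [13, 14]. Valuations of quantum tori were studied in [15], and the removal of a braiding by a change of variables in [16]. The obstruction in Sec. 9 is of the kind introduced by Saltman [17].

## 2 Braided Flags in $CP_q(N)$

### 2.1 The Algebra and its Invariants

Throughout, $n=N+1$, the number $q\in\mathbb C^*$ is not a root of unity, and $\lambda=q-q^{-1}$. Let $U=U_q(\mathfrak{gl}_n)$. We write $V$ for its vector representation and $V_\kappa$ for the simple module of highest weight $\kappa$. The braiding is
$$\beta(b\otimes a)=q^{(\mathrm{wt}\,a,\mathrm{wt}\,b)}\,a\otimes b+\sum a'\otimes b', \tag{1}$$
where $a'\in U^-a$ has lower weight than $a$, and $b'\in U^+b$ has higher weight than $b$. It is defined as soon as one of the two modules is finite dimensional. The map $\hat R=\beta_{V,V}$ is a *Hecke operator*: it satisfies the braid relation and $\hat R-\hat R^{-1}=\lambda$.

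The type of a flag is a nonempty set $\mathbf k\subset\{1,\dots,N\}$ of vector space dimensions. Its homogeneous coordinate algebra is $P(\mathbf k)=\bigoplus V_\kappa$ with the Cartan product, where $\kappa$ runs over the sums of fundamental weights $\omega_k$, $k\in\mathbf k$. For $m$ flags we take
$$P=P(\mathbf k_1)\otimes\cdots\otimes P(\mathbf k_m),$$
in which a later copy passes an earlier one by (1). This algebra is graded by the $m$ highest weights, and it is an Ore domain (Sec. 4).

Let $D$ be the skew field of fractions of degree zero. For points it is generated by the braided inhomogeneous coordinates of [1], up to the numbering of the copies. The action of $U$ extends to fractions [18]. Our object is
$$F=D^U,$$
with center $Z$. An element which transforms by a power of the determinant is called a semi-invariant.

By a *quantum torus field* we mean the skew field of fractions of an algebra $\mathbb C\langle y_1^{\pm1},\dots,y_d^{\pm1}\rangle$ with relations $y_ay_b=q^{e_{ab}}y_by_a$, $e_{ab}\in\mathbb Z$.

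### 2.2 The Results

Let $w_j$ be the permutation of $\{1,\dots,n\}$ which translates $(n-k',n-k]$ onto $(k,k']$, for all consecutive $k<k'$ in $\mathbf k_j\cup\{0,n\}$. Put $w=w_1\cdots w_m$. The *blocks* are the maximal intervals on which all the products $w_j\cdots w_mw^l$, $l\ge0$, are translations. They are permuted by $w$. Let $h_1,h_2,\dots$ be their lengths, one for each orbit, and put $g=\sum h_p$.

For subspaces of dimensions $k_j$ one finds $g=\gcd(n,\sum k_j)$. The $h_p$ are then the lengths of the arcs into which the partial sums of the $k_j$ cut $\mathbb Z/g$.

**A.** *For $m\ge N+2$ points, $F$ is generated by $N(m-N-2)$ anharmonic ratios. It is a quantum torus field in the same number of variables.*

**B (main result).** *Let the types be arbitrary, and suppose that $q$ is transcendental or that $m\ge n^3$. Then there is a finite field extension $Z'/Z$ such that $F\otimes_ZZ'$ is a quantum torus field.*

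*Suppose that $m\ge n^3$, or that $q$ is transcendental and a generic classical configuration has trivial stabilizer in $PGL_n$. Then $[Z':Z]$ divides $\prod h_p!$, and $Z$ has transcendence degree $g-1$.*

Under the second hypothesis, $F$ itself is therefore a quantum torus field if one flag is complete, or if all the flags are $k$-dimensional subspaces with $\gcd(k,n)=1$.

**C.** *For transcendental $q$ and five 3-planes in $CP_q(7)$, the field $F$ is not a quantum torus field, even if arbitrary complex commutation factors are allowed.*

## 3 Anharmonic Ratios

For points, $P$ is the algebra of quantum $n\times m$ matrices. Its semi-invariants are generated by the maximal minors [5]. Put $\Delta=[1\cdots n]$ and
$$y_{ij}=[1\cdots\widehat{n+1-i}\cdots n,\;n+j]\,\Delta^{-1},\qquad i\le n,\quad j\le m-n .$$
The invariants of $P[\Delta^{-1}]$ form the algebra $Y$ generated by the $y_{ij}$, which is again a quantum matrix algebra [6]. Thus entries in the same row or column $q$-commute, and for $i<k$, $j<l$
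$$y_{il}y_{kj}=y_{kj}y_{il},\qquad y_{kl}y_{ij}-y_{ij}y_{kl}=\lambda\,y_{il}y_{kj}. \tag{2}$$

The first $n$ columns generate a copy of $\mathcal O_q(GL_n)$ in $P[\Delta^{-1}]$. For $f\in F$, the elements $a\in P[\Delta^{-1}]$ with $fa\in P[\Delta^{-1}]$ form a nonzero graded Hopf module over this copy. By the fundamental theorem of Hopf modules it contains a nonzero homogeneous invariant. Hence $F$ consists of the fractions of degree zero of $Y$.

For $i,j\ge2$ define
$$\xi_{ij}=y_{11}y_{1j}^{-1}y_{ij}y_{i1}^{-1}.$$
Let $a=n+1-i$ and $J=\{1,\dots,n-1\}\setminus\{a\}$. Up to a power of $q$,
$$\xi_{ij}=[J,a,n+1]\,[J,a,n+j]^{-1}\,[J,n,n+j]\,[J,n,n+1]^{-1}.$$
This is the anharmonic ratio of the points $a,n,n+1,n+j$, projected onto a line from the span of $J$.

The entries $y_{1l},y_{k1}$ of the first row and column commute up to powers of $q$, and their degrees are linearly independent. By (2), conjugation by $y_{1l}$ sends $\xi_{ij}$ to a combination of $\xi_{ij}$ and $\xi_{il}$. Conjugation by $y_{k1}$ sends it to a combination of $\xi_{ij}$ and $\xi_{kj}$. Here $\xi_{i1}=\xi_{1j}=1$.

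These entries therefore normalize the skew field $F_1$ generated by the $\xi_{ij}$. Together with $F_1$ they generate a skew Laurent ring, which contains $Y$ and has $F_1$ as its part of degree zero. Hence $F=F_1$.

Finally, the fractions of $Y$ form a quantum torus field on homogeneous generators [7]. Its monomials of degree zero form a lattice of rank $n(m-n)-(m-1)=N(m-N-2)$. This proves A.

## 4 A Note on Quantum Tori

The center of a quantum torus field is generated by its central monomials. A valuation, trivial on $\mathbb C$ and with values in an ordered abelian group, is *monomial* if its value on a Laurent polynomial is the least value of the monomials which occur. Its residue field is then the quantum torus field of the monomials of value zero.

**(V)** *A valuation which is monomial on central Laurent polynomials is monomial.*

Indeed, decompose a Laurent polynomial $f$ into eigenvectors for conjugation by the monomials. Each component is a monomial times a central polynomial. It is also a linear combination of conjugates of $f$, and all of these have the same value as $f$. So the value of $f$ is the least value of a component.

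**(T)** *$D$ is a quantum torus field on weight vectors $y_a$, whose weights are roots, with $y_by_a=q^{(\mathrm{wt}\,y_a,\mathrm{wt}\,y_b)}y_ay_b$ for $a<b$.*

We add one copy $P(\mathbf k)$ to the product $P'$ of the earlier ones. Inverting its highest weight vectors gives a skew Laurent extension of the algebra $C$ of the big cell. These vectors have independent degrees and $q$-commute with the weight vectors of $P'\otimes C$. So it is enough to consider $P'\otimes C$.

We use the following standard facts [19]. The algebra $C$ has PBW generators $z_1,z_2,\dots$, whose weights are negative roots. The subalgebra $C_a$ generated by $z_1,\dots,z_a$ is $U^+$-stable. It is an Ore extension of $C_{a-1}$ with a locally nilpotent skew derivation
$$\delta_a(f)=z_af-q^{(\mathrm{wt}\,z_a,\mathrm{wt}\,f)}fz_a .$$

By (1), the same formula makes $P'\otimes C_a$ an Ore extension of $P'\otimes C_{a-1}$. For $f\in P'$, the element $\delta_a(f)$ lies in a sum of spaces $f'C_{a-1}$, where $f'\in Uf$ has lower weight. The elements killed by a power of $\delta_a$ form a subalgebra, so induction on the weight shows that $\delta_a$ is still locally nilpotent. It $q^2$-commutes with the twisting automorphism. Cauchon's change of variables [7, Sec. 2] therefore removes $\delta_a$ without changing the fractions, the weights or the degrees. This proves (T) by induction, and also shows that $P$ is an Ore domain.

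A nontrivial monomial of weight zero does not commute with its last variable, by (T). So no such monomial is central in $D$.

We fix an injective homomorphism from the lattice of exponents of $D$ to $\mathbb R$. It defines a monomial absolute value $|\cdot|$ with residue field $\mathbb C$. Let $\hat D$ be the completion. The torus of $U$ acts on it by isometries, and every multiplicative commutator has its residue in $q^{\mathbb Z}$.

## 5 Free Configurations

Let $\mathcal M$ be the category of $U$-equivariant left $D$-vector spaces which are subquotients of some $D\otimes W$, with $W$ finite dimensional. It is graded by the sum of the coordinates of the weights. The space
$$\Phi(W)=(D\otimes W)^U=\mathrm{Hom}_{\mathcal M}(D,D\otimes W)$$
is an $F$-bimodule. Elements of $\Phi(W)$ which are independent over $F$ are independent over $D$, on either side. To see this, normalize a shortest relation and apply $U$.

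Let $\mathfrak g$ be the simple adjoint module. We call the configuration *free* if $\Phi(\mathfrak g)$ spans $D\otimes\mathfrak g$. Every simple $W$ of degree zero occurs in a tensor power of $\mathfrak g$. So in the free case every object of degree $nl$ is a multiple of $D\otimes\det^l$. We draw three consequences.

**(F1)** *$\mathcal M$ is semisimple, with finitely many simple objects up to tensoring with $\det$.*

The functor $\mathrm{Hom}(D\otimes W,-)=\mathrm{Hom}(D,-\otimes W^*)$ is exact. Every simple object of degree $k$ is a quotient of $D\otimes W$, for any fixed nonzero $W$ of degree $k$. This gives (F1).

In particular all linear functors $\mathcal M\to\mathcal M$ are exact. We write their composition by juxtaposition, and say that $G$ has *rank* $r$ if $\dim GM=r\dim M$ for all $M$.

**(F2)** *If $\dim G(M\otimes V)=n\dim GM$ for all $M$, then $G$ has a rank.*

For homogeneous $M$, the ratio $\dim GM/\dim M$ is unchanged by tensoring with $V$. It therefore equals the ratio for $D\otimes\det^l$, for all large $l$.

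**(F3)** *The coefficients of all the $\Phi(W)$ span a ring $B$ whose field of fractions is $D$. Every subring of $B$ containing $F$ is an Ore domain.*

Write $f\in D$ as $ab^{-1}$, with $a,b\in P_\kappa$ of total degree divisible by $n$. The fractions of degree $\kappa$ form an object of dimension one, so they contain a semi-invariant $s\neq0$. Then $as^{-1}$ and $bs^{-1}$ lie in $B$.

Next, $B$ has polynomial growth over $F$ on both sides, since $\dim_F\Phi(W)\le\dim W$. Long words in two given elements are therefore dependent over $F$. A shortest dependence gives the Ore condition.

We now show that *every configuration with $m\ge n^3$ is free*. Freeness persists when copies or steps of flags are added. Some $k$ belongs to more than $n^2+n$ of the types. So it suffices to consider $j$ subspaces of the same dimension $k$, and to study the dimension $r_j$ of the span of $\Phi(\mathfrak g)$.

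By the Pieri rule, $(\Lambda^kV)^{\otimes n}$ contains both $\det^k$ and $\det^k\otimes\mathfrak g$. Hence $r_n>0$. Suppose that $r_j=r_{j+1}$, and take $2j$ copies. Sliding a window of length $j$, we see that the first $j$ copies and the last $j$ copies give the same subspace of $D\otimes\mathfrak g$.

The reduced echelon basis of this subspace has its entries in the skew fields of both halves. These skew fields meet in $\mathbb C$. Indeed, suppose $a^{-1}b=cd^{-1}$, with $a,b$ from the first half and $c,d$ from the second. Then $b\otimes d=a\otimes c$, so $b$ is proportional to $a$.

The subspace thus comes from a submodule of $\mathfrak g$, and $r_j$ is $0$ or $n^2-1$. Hence $r_j$ increases strictly from $j=n$ until it reaches $n^2-1$, which proves the claim.

## 6 Monodromy

In this section and the next, the configuration is free.

### 6.1 The Open Chain

An *ascending* filtration of an object of rank $n$ consists of subobjects $A_i$ of rank $i$, for $i$ in some set of cuts. A *descending* filtration consists of subobjects $A'_i$ of rank $n-i$. Graded pieces are labelled by the intervals between the cuts.

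Two such filtrations are *transverse* if $A_i\cap A'_{i'}$ has rank $\max(i-i',0)$. Each then induces a filtration on the pieces of the other. The Zassenhaus lemma identifies the resulting subquotients, which are labelled by the intersections of the intervals.

Insert $V$ into the braided product after the $j$-th copy, pass to fractions, and take degree zero. This gives equivariant $D$-bimodules $X_0,\dots,X_m$. As left modules they are all $D\otimes V$.

Consider first one copy. Let $E_k\subset P(\mathbf k)\otimes V$, for $k\in\mathbf k$, be the sum of the components $V_{\kappa+\epsilon_i}\subset V_\kappa\otimes V$ with $i>k$. Multiplication by $V_{\kappa'}$ cannot produce a highest weight above $\kappa'+\kappa+\epsilon_i$, so $E_k$ is a sub-bimodule. Weyl's dimension formula for large $\kappa$ shows that its rank is $n-k$. The same holds in $V\otimes P(\mathbf k)$.

Between these two bimodules, $\beta_{P,V}$ is left linear and $\beta_{V,P}^{-1}$ is right linear. They differ on $V_{\kappa+\epsilon_i}$ by the scalar $q^{2(\kappa_i+1-i)}$. In degree zero, therefore, $\beta_{P,V}$ induces bimodule isomorphisms of the graded pieces.

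Thus the $j$-th flag gives an ascending filtration of $X_j$ and a descending filtration of $X_{j-1}$, and it identifies the piece $b$ with the piece $w_j(b)$. On the underlying left modules, this identification is induced by the identity of $D\otimes V$.

Let $X=X_j$, and write tensor products over $D$ by juxtaposition. The operator $c=\hat R$ acts on the two copies of $V$ in $XX$. Let $A\subset X$ be an equivariant sub-bimodule coming from the first $j$ flags, and $A'$ one coming from the remaining flags. Naturality of $\beta$ and the hexagon identity give
$$c(XA)=AX,\qquad c^{-1}(XA')=A'X. \tag{3}$$
Since $c-c^{-1}=\lambda\neq0$, it follows that
$$X(A\cap A')\subset(A+A')X. \tag{4}$$
Hence $A\cap A'=0$ or $A+A'=X$, which is transversality.

We can now apply the Zassenhaus lemma at $j=1,\dots,m-1$ in turn. The result is an ascending filtration of $X_m$, a descending filtration of $X_0$, and isomorphisms $\phi$ from the piece $b$ to the piece $w(b)$. Here $b$ runs over the maximal intervals on which all the $w_j\cdots w_m$ are translations.

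### 6.2 Closing the Chain

From now on $X$ is the functor $M\mapsto M\otimes V$ on $\mathcal M$, and $c=\hat R$ acts on $XX$. An equivariant bimodule $G$ defines the functor $G\otimes_D-$. It commutes with $X$, naturally in $G$.

The maps $\beta_{V,M}$ and $\beta_{M,V}^{-1}$ identify the functors of $X_m$ and $X_0$ with $X$. By the hexagon identity, their commutation isomorphisms with $X$ become $c$ and $c^{-1}$ respectively.

We obtain what we shall call a *system*. It consists of the following data.

- A functor $X$ with $XM\simeq M\otimes V$ for each $M$, and a Hecke operator $c$ on $XX$.
- An ascending filtration $A$ and a descending filtration $A'$ satisfying (3), with pieces $Y_s$ and $Y'_s$.
- Isomorphisms $\phi:Y_s\to Y'_{w(s)}$ such that
$$(\phi X)\,\bar c=\bar c'\,(X\phi). \tag{5}$$

In (5), $\bar c:XY_s\to Y_sX$ is induced by $c$, and $\bar c':XY'_s\to Y'_sX$ is induced by $c^{-1}$.

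Write $A_s$ for the step whose top piece is $Y_s$. From (3) and $c-c^{-1}=\lambda$ we get
$$c(A'A_t)=A_tA',\qquad c(A_sA_t)=A_tA_s\quad(s\ge t).$$
For $s<t$, the maps $c$ and $c^{-1}$ agree on $A_sA_t$ modulo the step below $A_tX$. Consequently

$(*)$ *$\bar c:XY_t\to Y_tX$ respects both filtrations of $X$.*

In particular each intersection $A_i\cap A'_{i'}$ commutes with every $Y_t$. It has a rank by (F2), and then (4) shows that $A$ and $A'$ are transverse.

We construct a *derived system* on $Y=\bigoplus Y_s$. The operator $c$ preserves the total filtration of $XX$ defined by $A$, and induces a Hecke operator $\tilde c$ on $YY$. Let $\hat c:Y_sY_t\to Y_tY_s$ be induced by $\bar c$. Then $\hat c^2=1$ on $Y_sY_t$ for $s\ne t$. Moreover $\tilde c=\hat c+\lambda$ on $Y_sY_t$ for $s<t$, and $\tilde c=\hat c$ for $s\ge t$.

Each $Y_t$ has a descending filtration induced by $A'$. It also has an ascending one, pulled back by $\phi$ from the filtration which $A$ induces on $Y'_{w(t)}$. Adding $Y_{>t}$ to the steps of the first and $Y_{<t}$ to the steps of the second defines filtrations $\tilde A'$ and $\tilde A$ of $Y$. Let $\tilde\phi$ be $\phi$ followed by the Zassenhaus isomorphism.

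To check the axioms, consider $\bar c^{-1}:Y_sX\to XY_s$. On $Y_sY_t$ it induces $\hat c^{-1}$. On $Y_sY'_{w(t)}$ it induces the same map as $\bar c'$, which by (5) is the transport of $\hat c$ by $\phi$. By $(*)$ it respects both filtrations, and hence also the Zassenhaus isomorphism.

It follows that $\hat c^{-1}$ respects the descending filtration of $Y_t$, that $\hat c$ respects the ascending one, and that $\tilde\phi$ intertwines the induced maps. The additional terms in $\tilde c$ and $\tilde c^{-1}$ lie in $Y_{<t}Y$ and $Y_{>t}Y$ respectively. This proves (3) and (5) for the derived system.

Derivation replaces the intervals $t$ by the intersections $t\cap w^{-1}(t')$. After finitely many steps the two filtrations have the same cuts, and their pieces $Y_b$ are labelled by the blocks. Deriving once more gives the terminal system $Y=\bigoplus Y_b$. In it, $\phi$ permutes the summands and
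$$(\phi Y)\,\hat c=\hat c^{-1}(Y\phi). \tag{6}$$

We claim that the original functor splits:
$$X\simeq\bigoplus_bY_b. \tag{7}$$
We prove by descending induction that each system has a decomposition indexed by the blocks, in which $A$ consists of initial sums, $A'$ consists of final sums, and $\phi$ permutes the summands according to $w$.

Suppose that $Y=\bigoplus\tilde X_b$ is such a decomposition of the derived system. Refine $A$ by the initial sums of the $\tilde X_b$ in each $Y_t$. Refine $A'$ by the final sums of the $\phi\tilde X_b$ in each $Y'_t$.

Since $\tilde\phi\tilde X_b=\tilde X_{w(b)}$, the Zassenhaus isomorphism matches these two decompositions. The two refinements therefore induce the initial and the final sums of the $\tilde X_b$ on each $Y_t$, and those of the $\phi\tilde X_b$ on each $Y'_t$. So the refinements are opposite filtrations. Intersecting their steps gives the required decomposition of $X$.

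### 6.3 The Eigenvalues

Fix a block $b$ of length $h$, with an orbit of length $\ell$. Now write $Y=Y_b$ and $c=\hat c|_{YY}$. The *monodromy* is the automorphism $\mu=\phi^{-\ell}$ of $Y$. By construction it is a closed chain of perspectivities.

Number the factors of a power of $Y$ from the inside. The operators $\mu_i$ commute with one another. Since $\hat c=\hat c^{-1}$ between different blocks, following (6) once around the orbit gives the affine Hecke relation
$$\mu_{i+1}=c_i\mu_ic_i. \tag{8}$$
By (6), $\phi$ identifies the triples $(Y,c,\mu)$ belonging to one orbit. The exchange $\hat c$ with a block of another orbit commutes with $\mu$, and with $c$ by the braid relation.

Let $\Lambda^jY\subset Y^j$ be the image of the Hecke antisymmetrizer. It commutes with every $Y_{b'}$, so it has a rank by (F2). The dimensions of antisymmetric powers are unchanged by derivation. In the terminal system, an antisymmetric power of the sum is the sum of the products of antisymmetric powers of the summands. Hence
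$$\prod_b\sum_j\mathrm{rk}(\Lambda^jY_b)\,u^j=(1+u)^n .$$
The factor belonging to $b$ must then be $(1+u)^h$.

So $\Lambda=\Lambda^hY$ has rank one, and $\Lambda^{h+1}Y=0$. The functor $\Lambda^nX=-\otimes\det$ takes simple objects to simple objects, so derivation does not change it. It is therefore the product of the commuting functors $\Lambda$ of all the blocks. In particular each $\Lambda$ is an equivalence.

Symmetric polynomials in the $\mu_i$ commute with the $c_i$. We can thus define a polynomial $\chi_M(u)$, whose coefficients are endomorphisms of $M$ natural in $M$, by
$$\prod_{i=1}^h(u-\mu_i)\Big|_{\Lambda M}=\Lambda\big(\chi_M(u)\big).$$
We shall show that on $YM$
$$(u-\mu)\,\chi_{YM}(u)=(u-q^2\mu)\,\chi_M(u), \tag{9}$$
where $\chi_M$ acts on the inner $M$.

Both $\tau=c_h\cdots c_1$ and $\tau'=c_h^{-1}\cdots c_1^{-1}$ map $\Lambda YM$ onto $Y\Lambda M$. Since $\Lambda^{h+1}Y=0$, only the Hecke representation of shape $(2,1^{h-1})$ meets $\Lambda YM$. The Jucys–Murphy element $\tau'^{-1}\tau$ therefore acts there as $q^2$.

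By (8) we have $\mu_{h+1}\tau'=\tau\mu_1$, so $\mu_{h+1}\tau=q^2\tau\mu_1$ on $\Lambda YM$. Transporting the central element $\prod_1^{h+1}(u-\mu_i)$ by $\tau$ now gives (9).

Setting $u=\mu$ in (9) gives $\chi_M(\mu)=0$. Iterating (9) shows that $\Lambda$ multiplies all roots of $\chi$ by $q^2$. Blocks of other orbits leave $\chi$ unchanged. Hence tensoring with $\det$ multiplies all roots by $q^{2\ell}$.

For simple $M$, the coefficients of $\chi_M$ lie in the center $Z_M$ of $\mathrm{End}\,M$, and its roots $t_i$ are nonzero. We claim that
$$t_i/t_j\notin q^{2\mathbb Z}\qquad(i\ne j). \tag{10}$$

First we show that a root $t$, such that $q^2t$ is not a root, is an eigenvalue of $\mu$ on $YM$. Let $J\subset Z_M[\mu_1,\dots,\mu_h]$ be the annihilator of $\Lambda M$. Its zeros are orderings of the roots, and there is at least one zero. Let $f^{s}$ denote $f$ with $\mu_i$ and $\mu_{i+1}$ exchanged. From (8),
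$$c_if=f^{s}c_i+\lambda\mu_{i+1}\frac{f-f^{s}}{\mu_{i+1}-\mu_i}. \tag{11}$$

On $\Lambda M$ we have $c_i=-q^{-1}$. So (11) shows that $f\in J$ implies $(\mu_i-q^2\mu_{i+1})f^{s}\in J$. In a zero of $J$ we may thus exchange adjacent entries $a,a'$ unless $a=q^2a'$. In particular we may move $t$ to the first place. The minimal polynomial of $\mu$, evaluated at $\mu_1$, belongs to $J$. It therefore vanishes at $t$.

Suppose now that (10) fails. By (F1) and the effect of $\det$, we can choose $M$ and $t_i=q^{2d}t_j$, $i\ne j$, with $d\ge0$ as large as possible. Then $q^2t_i$ is not a root, so $t_i$ is an eigenvalue on some isotypic part of $YM$, say of type $M'$.

On that part consider the homomorphism of $Z_M[\mu]$ which sends $\mu$ to $t_i$. It is injective on the ring generated by the coefficients of $\chi_{M'}$, because the nonzero elements of that ring act invertibly. By (9), it sends $\chi_{M'}$ to $\chi_M$ with $t_i$ replaced by $q^2t_i$. So $\chi_{M'}$ has two roots of ratio $q^{2(d+1)}$. This contradiction proves (10).

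## 7 The Field of Invariants

### 7.1 Commutation with the Eigenvalues

Let $\chi_p\in Z[u]$ be the polynomials $\chi_D$ of the different orbits. Let $Z_0$ be the field generated over $\mathbb C$ by their coefficients. Let $t_1,\dots,t_g$ be all their roots, and put $Z_1=\mathbb C(t_1,\dots,t_g)$ and $Z^+=Z(t_1,\dots,t_g)$. We write $\ell_i$ for the length of the orbit to which $t_i$ belongs, and put
$$L=\Big\{\nu\in\mathbb Z^g:\sum\nu_i=0\Big\}.$$
We need two facts.

**(a)** *The left action of $Z_0$ on $\Phi(W)\otimes_ZZ^+$ is diagonalizable. Its eigencharacters are maps $\sigma_\nu$, $\nu\in L$, obtained by replacing each $t_i$ by $q^{2\nu_i}t_i$ in the $\chi_p$. Every $\nu\in L$ occurs for some $W$.*

**(b)** *The centralizer $B_0$ of $Z_0$ in $B$ is spanned over $F$ by elements which commute with $F$.*

It suffices to take $W=V^{\otimes nl}\otimes\det^{-l}$, so that $\Phi(W)=\mathrm{Hom}(D\otimes\det^l,X^{nl}D)$. By (7), $X^{nl}$ is a sum of products of powers of the $Y_p$.

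Extend the scalars of the inner $D$ from $Z$ to $Z^+$. By (9) and (10), the successive monodromies are diagonalizable. Their joint eigenspaces are labelled by words in the letters $1,\dots,g$. Each occurrence of the letter $i$ multiplies the root $t_i$ by $q^2$. Naturality of $\chi$ now gives (a), with $\nu_i$ equal to the number of letters $i$ minus $l\ell_i$, provided that every word occurs.

By (10) and (11), the intertwiner $c_i-\lambda\mu_{i+1}(\mu_{i+1}-\mu_i)^{-1}$ exchanges two different adjacent letters of one orbit invertibly. For different orbits $\hat c$ does the same. The nonzero objects $\prod_p\Lambda_p^aD$ provide words containing each letter $a$ times. Every word is the beginning of a rearrangement of such a word. This completes the proof of (a).

The $\sigma_\nu$ are distinct by (10). So an element of $\Phi(W)$ which commutes with $Z_0$ takes its values in the part of $X^{nl}D$ where $\nu=0$. Consider this part $Q_0$ within one summand $\prod_pY_p^{\,l\ell_ph_p}D$. It contains $\prod_p\Lambda_p^{l\ell_p}D\simeq D\otimes\det^l$. Let $Q\subset Q_0$ be the subobject which this generates under the affine Hecke algebras.

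If $Q_0/Q$ were nonzero, the intertwiners would give in it a nonzero eigenvector whose word consists of consecutive complete lists of the letters of an orbit. Apply the antisymmetrizers of these lists. The component of the result with all lists reversed is a nonzero multiple of a product of invertible intertwiners applied to the vector. But the antisymmetrizers kill $Q_0/Q$. Hence $Q=Q_0$.

So $Q_0$ is the sum of the images of $D\otimes\det^l$ under natural transformations. Natural transformations commute with $F=\mathrm{End}(D)^{\mathrm{op}}$, and (b) follows.

### 7.2 Two Valuations

Let $\hat Z$ be the closure of $Z$ in $\hat D$. We first place the roots in $\hat Z$.

The map $F\otimes_Z\hat Z\to\hat D$ is injective, since its source is a simple ring. By the independence statement of Sec. 5, $\Phi(W)\otimes_Z\hat Z$ embeds in $\hat D\otimes W$. For $x\in\Phi(W)$, the space $Z_0x\hat Z$ is finite dimensional over $\hat Z$. Left multiplication by $z\in Z_0$ multiplies its norm by $|z|$. All eigenvalues of $z$ therefore have absolute value $|z|$.

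Thus every $\sigma_\nu$ is isometric and $\mathbb C$-linear, and so it preserves residues. Apply this to the polynomial whose roots are the ratios of the roots of $\chi_p$. The residues of the ratios of absolute value one form a finite set, which must be the same for $(t_i)$ and for $(q^{2\nu_i}t_i)$. Taking $\nu_i-\nu_j$ large, we see that $|t_i|\ne|t_j|$ for distinct roots of $\chi_p$. By the Newton polygon, the roots lie in the closure of $Z_0$.

Let $y\in\hat D$ be a nonzero coefficient of an eigenvector of type $\nu$. Conjugation by $y$ is continuous and isometric, and it induces $\sigma_\nu$ on $Z_0$. Hence
$$t_i\,y=q^{2\nu_i}\,y\,t_i. \tag{12}$$
By (a), the subring $BZ_1\subset\hat D$ is graded by $L$ according to (12). All its components are nonzero, and its component of degree zero is $B_0Z_1$.

Order $L$ lexicographically. The least degree occurring in an element of $B$ defines a valuation, which extends to $D$ by (F3). It is trivial on the center of $D$, because central elements commute with the $t_i$. By (T) and (V) it is monomial, and its residue field $K$ is a quantum torus field.

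The residue of a unit $ab^{-1}$ is the quotient $a_\nu b_\nu^{-1}$ of the lowest components. Multiplying both on the right by a nonzero element of degree $-\nu$, we find
$$D_0\subset K\subset D_0Z_1,$$
where $D_0$ is the field of fractions of $B_0$.

The field $Z_1$ commutes with $D_0$. Therefore $K$ is spanned over $D_0$ by its center, and this center lies in $Z(D_0)Z_1$. By (b), $K$ is the field of fractions of $F\mathcal E$, where $\mathcal E$ is the centralizer of $F$ in $K$.

Let $Z'$ be the part of weight zero of the center of $K$. It contains $Z$. We claim that $Z'\subset Z^+$. It is enough to show that a central element $z$ of weight zero of the $U$-stable field $D_0$ is invariant.

Let $e$ be a Chevalley generator, normalized so that $e(ab)=e(a)k(b)+a\,e(b)$, where $k$ is the corresponding torus element. Applying $e$ to $za=az$ gives $e(z)k(a)=a\,e(z)$. With $a=e(z)$ this reads $q^{\pm2}e(z)^2=e(z)^2$. So $e(z)=0$, as required.

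Hence $[Z':Z]$ divides $\prod h_p!$, and
$$F'=FZ'\simeq F\otimes_ZZ'$$
is a skew field with center $Z'$.

It remains to remove $\mathcal E$. The central monomials of weight zero of $K$ form a saturated sublattice, and they generate $Z'$. Choose a monomial valuation $v_1$ of $K$ which vanishes exactly on this sublattice. Its residue field is $Z'$.

The ring $F'\mathcal E$ is $F'\otimes_{Z'}\mathcal E$. For elements $f_i\in F'$ independent over $Z'$, define
$$v_2\Big(\sum f_i\otimes e_i\Big)=\min_i v_1(e_i).$$
The associated graded ring is $F'\otimes_{Z'}\mathrm{gr}\,\mathcal E$. This is a twisted group ring of an ordered group over $F'$, and so it is a domain. Thus $v_2$ is a valuation of $K$ with residue field $F'$.

It agrees with $v_1$ on the center of $K$. By (V) it is monomial, and therefore **$F'$ is a quantum torus field**.

Finally we count the center. The lattice of $Z'$ commutes with the monomials of $K$. It contains no nontrivial monomial central in $D$, by Sec. 4. So it embeds in the dual of the value group of the first valuation, which has rank at most $g-1$.

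Conversely, by (12) the relations among the $t_i$ are stable under a Zariski dense subgroup of a torus of dimension $g-1$. Hence $Z$ has transcendence degree exactly $g-1$. This proves all the assertions of B for free configurations, in particular for $m\ge n^3$.

## 8 The Classical Limit

Let $q$ be transcendental. Identify $\mathbb C$, as an abstract field, with the field of complex Puiseux series in $\hbar$, in such a way that $q=1+\hbar$.

The algebra $P$ has a form over $\mathbb Q[q]_{(q-1)}$ which reduces to the classical coordinate ring. So the $\hbar$-adic valuation extends to $D$. Its residue field $\bar D$ is the function field of the product of flag manifolds. Let $\bar F$ be the field of classical invariants.

Spaces of polynomial covariants have their classical dimensions. Every classical covariant lifts, and independence over $\bar D$ lifts to independence over $D$. Classically, every rational covariant is a polynomial covariant divided by a semi-invariant, because the coordinate ring is factorial.

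If the generic stabilizer is trivial, the classical covariants span $\bar D\otimes\mathfrak g$, by the no-name lemma. The configuration is then free, and B holds. We now reduce the remaining configurations to this case.

### 8.1 Ratios of Semi-invariants

Choose a degree $\kappa$ such that the ratios of classical semi-invariants of degree $\kappa$ generate $\bar F$. Let $S_d$ be the space of semi-invariants in $P_{d\kappa}$. We claim that
$$F=\{s^{-1}s':\ s,s'\in S_d,\ s\neq0,\ d\ge0\}. \tag{13}$$
In particular the residue field of $F$ is $\bar F$.

Let $f\in F$. Its denominators form a graded $U$-module. So there is a nonzero polynomial $SL_n$-covariant $x$, of some type $W$ and degree $\kappa'$, such that $fx$ is polynomial too.

Classically, the covariants of type $W$ and degrees $\kappa'+d\kappa$ form a finitely generated torsion-free module over $\bigoplus S_d$, say of rank $r$. The dimension of its $d$-th part is asymptotic to $r\dim S_d$. Lifting, we find covariants $x_1=s_0x,\ x_2,\dots,x_r$ of one degree which are left independent over $F$, with $s_0$ in some $S_d$.

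Adjoin $x_0=s_0fx$. Counting dimensions gives a nontrivial relation $\sum a_ix_i=0$ with all $a_i$ in some $S_d$. Since $x_0\in Fx_1$, independence forces $a_2=\dots=a_r=0$. Hence $a_0s_0f+a_1s_0=0$ with $a_0\neq0$, which proves (13).

### 8.2 Stable Factors

If $\kappa=0$, then $F=\mathbb C$. Otherwise discard the steps of the flags on which $\kappa$ vanishes. Regard a classical configuration as a representation of a star-shaped quiver, and $\kappa$ as a stability condition. The Jordan–Hölder factors of a generic configuration are stable configurations of flags. Let their distinct types be $\alpha_i$, with multiplicities $c_i$.

We use the theorem of Derksen and Weyman on stable decompositions [20, Sec. 3]. It states that classically
$$S_d\simeq\bigotimes_i\mathrm{Sym}^{c_i}S_d(\alpha_i), \tag{14}$$
and that $c_i>1$ only if the moduli space of $\alpha_i$ has dimension at most one. A semi-invariant depends only on the Jordan–Hölder factors. So restriction to direct sums is injective, and it realizes (14).

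This restriction has a quantum version. Let $\mathfrak l$ be the block diagonal Levi subalgebra with one block for each factor. In the $j$-th copy, project $V_{d\kappa^j}$ onto the $U_q(\mathfrak l)$-summand generated by the extremal weight vector which describes the direct sum of flags. This projection respects Cartan products, since an extremal weight space of $V_{d\kappa^j}\otimes V_{d'\kappa^j}$ has dimension one.

The tensor product of these projections respects products of semi-invariants. Indeed, its target in degree $d$ has a single weight for the center of $\mathfrak l$. That weight is the weight of $S_d$, because the classical restriction is nonzero. Each term of (1) which does not come from the braiding of $U_q(\mathfrak l)$ changes this weight in one direction, and is killed by the projection.

We obtain a homomorphism
$$\bigoplus S_d\longrightarrow\bigoplus S_d^\times,\qquad S_d^\times=\bigotimes_iS_d(\alpha_i)^{\otimes c_i}.$$
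It is injective, since its reduction is injective. By (13), applied to a multiple of $\kappa$, it embeds $F$ in the field of fractions $F^\times$ of $\bigotimes F_i^{\otimes c_i}$. Here $F_i$ is the field of invariants of type $\alpha_i$. Stable configurations have trivial stabilizer, so B holds for each $F_i$.

If $c_i>1$, then $\dim S_d(\alpha_i)$ grows at most linearly. The absolute value $|\cdot|$ therefore has a cyclic value group on $F_i$, and residue field $\mathbb C$. So $F_i$ embeds in a Laurent series field and is commutative. These factors generate a central subfield $C\subset F^\times$.

Let $e$ be the product of the $c_i!$ over the factors with one-dimensional moduli. By (14), $\dim S_d^\times/\dim S_d$ tends to $e$. Clearing denominators shows that the left dimension of $F^\times$ over $F$ is at most $e$.

Classically, $C$ contains $e$ elements independent over the symmetric functions $\bar F$. Their lifts are independent over $F$. Hence $F^\times=FC$.

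Now extend the center of each $F_i$ as in B. This turns $F^\times$ into a quantum torus field which is finite over $F$ and is generated over $F$ by its center $Z'$. It is therefore $F\otimes_ZZ'$. The proof of B is complete.

## 9 Five 3-Planes in $CP_q(7)$

Take $n=8$, five subspaces of dimension $4$, and $q$ transcendental. The generic stabilizer is trivial. There is one orbit of two blocks, with $h=g=4$. So $Z$ has transcendence degree $3$.

### 9.1 The Classical Monodromy

By Sec. 6.1, the monodromy is the composite of five perspectivities, from the $j$-th subspace to the $(j+2)$-nd with center the $(j+1)$-st. The subspaces in question are the five copies of $E_4$ in $D\otimes V$. They reduce to five generic subspaces, so $\mu$ reduces to the corresponding classical map $\bar\mu$.

To compute $\bar\mu$, choose $8\times4$ frames $v_j$ of the subspaces, repeated cyclically, with $v_{j+2}=-v_j+v_{j+1}a_j$ and $a_1=1$. Put $x=a_2-1$ and $y=a_3x-1$. The configuration is determined by the generic pair $(x,y)$, up to simultaneous conjugation. The recursion gives
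$$v_6=-v_1y^{-1},\qquad v_7=-v_2\,xyx^{-1}.$$
The perspectivities send $v_j$ to $-v_{j+2}$. Hence $\bar\mu$ is conjugate to $-y^{-1}xyx^{-1}$.

Let $\mathcal X$ be the variety of conjugacy classes of irreducible pairs in $GL_4^2$ whose commutator has distinct eigenvalues. It is smooth and has function field $\bar F$. It carries the Azumaya algebra of degree $4$ generated by $x$ and $y$, whose Brauer class we call $\alpha$. Let $k_0\subset\bar F$ be generated by the coefficients of the characteristic polynomial of the commutator.

Over the field of coefficients of the generic polynomial with constant term $1$, the companion matrix is a commutator [21]. The pair which expresses it is absolutely irreducible, since no proper subproduct of the eigenvalues equals $1$. Thus $k_0$ has transcendence degree $3$, and the generic fiber of $\mathcal X$ has a smooth $k_0$-point at which $\alpha$ vanishes. In particular $k_0$ is algebraically closed in $\bar F$.

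The matrices $1,\bar\mu,\bar\mu^2,\bar\mu^3$ are independent. So $\chi(\mu)=0$ shows that the coefficients of $\chi$ are $\hbar$-integral and reduce to those of the characteristic polynomial of $\bar\mu$. The residue field $\bar Z$ of $Z$ therefore contains $k_0$. It has transcendence degree at most $3$, so $\bar Z=k_0$.

### 9.2 The Obstruction

Suppose that $F$ is a quantum torus field with arbitrary complex commutation factors. These factors lie in $q^{\mathbb Z}$, by the last remark of Sec. 4. So $F$ is generated over $Z$ by monomials $x_1,\dots,x_r$ whose matrix of commutation exponents is nondegenerate. We scale them to have $\hbar$-adic value zero.

All multiplicative commutators of $D$ are congruent to $1$ modulo $\hbar$. So the operators $(\mathrm{Ad}\,x_i-1)/\hbar$ do not decrease values. On monomials, their eigenvalues reduce to the integer commutation exponents, which separate the monomials. By interpolation, the value of a Laurent polynomial over $Z$ is the least value of its coefficients. Hence
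$$\bar F=k_0(\bar x_1,\dots,\bar x_r)$$
is purely transcendental over $k_0$. We show that this is impossible.

Let $k_2/k_0$ be the $S_4$-extension generated by the eigenvalues. Let $k_1$ be the fixed field of the normal Klein four-group. Then $\bar F_1=\bar F\otimes_{k_0}k_1$ is purely transcendental over $k_1$. The class $\alpha$ is split by $\bar F_1\otimes_{k_1}k_2$.

This extension is unramified at every discrete valuation trivial on $k_1$, and its group has exponent $2$. So all residues of $\alpha$ are killed by $2$, and $2\alpha$ is unramified over $k_1$.

We use two standard facts [22]. An unramified Brauer class of a purely transcendental extension is constant. The Brauer group of a regular local ring injects into that of its field of fractions. Evaluating at the rational point of Sec. 9.1, we conclude that $2\alpha=0$ over $\bar F_1$.

On the other hand, consider the algebra over $\mathbb C(a,b)$ defined by
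$$I^4=a,\qquad J^4=b,\qquad IJ=\sqrt{-1}\,JI.$$
Its Brauer class has order $4$. Take $x=J$ and $y=(1+I^2+J^2)I$. Their commutator lies in the biquadratic field $\mathbb C(I^2,J^2)$. Up to a constant it is a conjugate of
$$\frac{1-I^2+J^2}{1+I^2+J^2},$$
so it has four distinct conjugates. Thus it generates that field, and the pair $(x,y)$ generates the algebra.

The Galois group permutes the four eigenvalues as the Klein group. We obtain a point of the étale cover of $\mathcal X$ with function field $\bar F_1$, and at this point $2\alpha\ne0$. By the second standard fact, $2\alpha\ne0$ over $\bar F_1$. This contradiction proves C.
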